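\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}

\begin{document}
\title{Diffusion Limits of\\ Noncommutative Modular Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Manin's iterated integrals of weight two cusp forms, taken from
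infinity to a random cusp, have a limiting distribution for every length and
every cofinite Fuchsian group with cusps. The limit is an iterated It\^o
integral of complex Brownian motion. Matthes and Risager obtained a limit law
for lengths at most two. From length three on, the moments need not determine
a law, and convergence was left open. We deduce the result from a
homogenization theorem for representations close to the trivial one. This
theorem also covers iterated integrals of Eisenstein series, for which the
limiting equation has Cauchy jumps. The proof uses neither moments nor a rate
of mixing.
\end{abstract}

\section{Introduction}

Modular symbols are arithmetic quantities, but in large families they behave
like sums of independent random variables. It is natural to ask what replaces
this behaviour for the noncommutative modular symbols of Manin~\cite{Manin}.
We show here that these behave like solutions of stochastic differential
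equations (SDEs).

Let $\Gamma\subset\PSL$ be a discrete group such that
$S=\Gamma\backslash\HH$ is noncompact and has finite area $V$. Write
$P_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. After a
conjugation, we may suppose that $P_1$ generates the stabilizer of $\infty$.
Let $\fa$ run over a complete set of inequivalent cusps, and choose
$\sigma_\fa\in\PSL$ such that $\sigma_\fa\infty=\fa$ and
$p_\fa=\sigma_\fa P_1\sigma_\fa^{-1}$ generates the stabilizer of $\fa$.
Fix one of these cusps, $\fb$. For each real $r\in\Gamma\fb$ there is a
unique $\gamma_r\in\Gamma$ with
\begin{equation}\label{eq:gr}
\gamma_r\sigma_\fb=\pm\begin{pmatrix}a&b\\c&d\end{pmatrix},
\qquad r=a/c,\qquad 0\le d<c .
\end{equation}
We call $c(r)=c$ the denominator of $r$. Fix $x_0<x_1$ and consider the
finite sets
\[
\cR(X)=\{r\in\Gamma\fb\cap[x_0,x_1):\ c(r)\le X\}.
\]
For $\Gamma=\Gamma_0(q)$ and $\fb=\infty$, these are the reduced fractions
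$a/c\in[x_0,x_1)$ with $q\mid c$ and $c\le X$.

Given cusp forms $f_1,\dots,f_l$ of weight two for $\Gamma$, Manin's iterated
integral is defined recursively by
\[
I(f_1,\dots,f_l;z)=\int_{i\infty}^z I(f_1,\dots,f_{l-1};z')\,f_l(z')\,dz',
\]
with $I=1$ when $l=0$. It converges when $z$ is a cusp, and $l=1$ gives the
classical modular symbol. Let $(B_1,\dots,B_l)$ be a centred Brownian motion
in $\mathbb{C}^l$ with
\begin{equation}\label{eq:B}
\E\,B_j(s)B_k(s)=0,\qquad
\E\,B_j(s)\overline{B_k(s)}=s\langle f_j,f_k\rangle
=s\int_S f_j\overline{f_k}\,dx\,dy .
\end{equation}
Our main result is the following. The symbol $\to_w$ stands for convergence
in law.

\begin{thm}\label{thm-manin}
Let $l\ge1$, let $f_1,\dots,f_l$ be cusp forms of weight two, and let $r$ be
uniformly distributed on $\cR(X)$. Then, as $X\to\infty$,
\[
\Bigl(\frac{V}{8\log c(r)}\Bigr)^{l/2}I(f_1,\dots,f_l;r)\ \to_w\
Z=\int_{0<s_1<\dots<s_l<1}dB_1(s_1)\cdots dB_l(s_l),
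\]
where the integrals are It\^o integrals. The convergence holds jointly for
any finite collection of words in cusp forms.
\end{thm}

Iterated integrals are matrix entries of unipotent representations of
$\Gamma$, and we prove a limit theorem for representations in general. Let
$G=\mathrm{GL}_n(\R)$ and let $\rho_\eps:\Gamma\to G$ be homomorphisms that
tend to the trivial one as $\eps\to0$. Assumptions~\ref{ass} below attach to
$\rho_\eps$ a matrix $N_\fa$ for each cusp and a harmonic form
$\omega=\sum_j\omega_jE_j$, where $(E_j)$ is a basis of $\R^{n\times n}$.
Put $(\omega_j,\omega_k)=\int_S\omega_j\wedge *\omega_k$. Let
$W=\sum_jW_jE_j$ be a centred Brownian motion and let $C_\fa$ be Cauchy
processes, independent of $W$ and of each other, with
\begin{equation}\label{eq:noise}
\E\,W_j(s)W_k(s)=2s(\omega_j,\omega_k)/V,\qquad
\E\,e^{i\theta C_\fa(s)}=e^{-s|\theta|/V}.
\end{equation}
The limiting equation is the linear SDE
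\begin{equation}\label{eq:sde}
dY=Y\diamond dL,\qquad Y(0)=1,\qquad L=W+\sum_\fa C_\fa N_\fa .
\end{equation}
It is read in the sense of Marcus: $W$ is integrated by the Stratonovich rule,
and a jump $a$ of $L$ multiplies $Y$ on the right by $e^{a}$.

\begin{thm}\label{thm-rep}
Suppose that $\rho_\eps$ satisfies Assumptions~\ref{ass}. Let $r$ be uniformly
distributed on $\cR(X)$ and set $\eps=(2\log X)^{-1/2}$. Then
$\rho_\eps(\gamma_r)\to_w Y(1)$ in $G$ as $X\to\infty$.
\end{thm}

\begin{assumptions}\label{ass}
The homomorphisms $\rho_\eps:\Gamma\to G$ are defined for $\eps$ near $0$ and
have the following properties.
\begin{enumerate}
\item For each $\gamma\in\Gamma$, the map $\eps\mapsto\rho_\eps(\gamma)$ is
smooth and $\rho_0(\gamma)=1$.
\item For each cusp, $\rho_\eps(p_\fa)=1+\eps^2N_\fa+O(\eps^3)$ for some
$N_\fa\in\R^{n\times n}$.
\end{enumerate}
\end{assumptions}

Under these assumptions $\dot\rho=\partial_\eps\rho_\eps|_{\eps=0}$ is an
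additive homomorphism that vanishes on parabolic elements. By the
Eichler--Shimura isomorphism~\cite[Chapter~8]{Shimura}, there is a unique
matrix $f$ of weight two cusp forms such that
$\dot\rho(\gamma)=\re\int_z^{\gamma z}f\,dz$ for all $\gamma$. The form in
\eqref{eq:noise} is $\omega=\re(f\,dz)$.

The jumps in \eqref{eq:sde} appear when Eisenstein series are admitted. Let
$f^\fa=\int_z^{p_\fa z}f\,dz$ denote the constant term at $\fa$ of a weight
two modular form $f$, and let $E_{j,k}$, $0\le j,k\le l$, be the matrix units.

\begin{cor}\label{cor-eis}
Let $f_1,\dots,f_l$ be holomorphic modular forms of weight two, of which $l'$
are not cuspidal. Fix $z_0\in\HH$, let $r$ be uniformly distributed on
$\cR(X)$, and let $I_r$ be the iterated integral of $f_1,\dots,f_l$ from
$z_0$ to $\gamma_rz_0$. Then $(2\log c(r))^{-(l+l')/2}I_r$ converges in law to
the $(0,l)$ entry of $Y(1)$, where $dY=Y\diamond dL$, $Y(0)=1$ and
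\[
L=\sum_{j=1}^lL_jE_{j-1,j},\qquad
L_j=\begin{cases}2V^{-1/2}B_j&\text{if $f_j$ is cuspidal,}\\
\sum_\fa f_j^\fa\,C_\fa&\text{otherwise.}\end{cases}
\]
Here the $C_\fa$ are independent of the $B_j$.
\end{cor}

\begin{remark}
(a) The law of $Z$ is rotation invariant and depends only on the Gram matrix
of the forms. If they all equal $f_1$, then $Z=B_1(1)^l/l!$. If none of them
is zero, then $-\log\mathbb{P}(|Z|>t)$ is of order $t^{2/l}$ as $t\to\infty$
\cite[Chapter~6]{Janson}. So $Z$ has an exponential moment only for $l\le2$.

\noindent(b) Theorem~\ref{thm-rep} also applies to nilpotent quotients of
$\Gamma$ that holomorphic forms do not detect. For example, let $S$ be a once
punctured torus. Then $\Gamma$ is free on two generators with parabolic
commutator, and we may send them to $1+\eps E_{0,1}$ and $1+\eps E_{1,2}$.
The $(0,2)$ entry of $\rho_\eps(\gamma_r)$ converges in law to
$\int_0^1W_1\circ dW_2+C_\infty(1)$, where $W=W_1E_{0,1}+W_2E_{1,2}$.
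\end{remark}

Limit laws for modular symbols have mostly been reached by one of two methods.
The first computes moments from twisted Eisenstein series. Petridis and
Risager \cite{PR04,PR18} proved the Gaussian law for $l=1$ in this way,
confirming an averaged form of a conjecture of Mazur and Rubin~\cite{MazRub},
and Nordentoft~\cite{Nord} extended it to higher weight. Eisenstein series
twisted by iterated integrals were introduced in~\cite{CHO}. The work closest
to ours is that of Matthes and Risager~\cite{MR}, who found the limit law for
$l\le2$ and all asymptotic moments for every $l$. They showed that for $l\ge3$
these moments do not in general determine a distribution, and pointed out that
convergence in law therefore does not follow. To our knowledge it has remained
open, apart from words such as $f_1=\dots=f_l$ that reduce algebraically to
shorter ones. Theorem~\ref{thm-manin} settles the question and says which
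solution of the moment problem occurs.

The second method computes characteristic functions by perturbing a Laplacian
or a transfer operator. Examples are Vardi's Cauchy law for Dedekind
sums~\cite{Vardi} and the papers \cite{BD,Con}. It relies on the symbol being
essentially additive, which fails for $l\ge2$. In the abelian case, the mixture
of Gaussian and Cauchy laws in \eqref{eq:noise} is known from the winding of
typical geodesics \cite{GLJ,ELJ}.

Our approach comes from the work of Melbourne and Stuart~\cite{MS} on
deterministic homogenization. Along a vertical geodesic, the normalized
iterated integrals are the slow variables of a skew product whose fast part is
the geodesic flow. The idea we take from \cite{MS}, in its corrected version,
is to freeze the slow variable on blocks of intermediate length and then apply
the $L^1$ ergodic theorem to the fast one, so that no rate of mixing is needed.
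Homogenization with multiplicative noise has been developed in
\cite{Dolg,KM,CFKM}, but those theorems concern generic initial conditions,
whereas every geodesic considered here diverges into a cusp. We therefore
apply the freezing argument across the geodesics, along horocycles. It then
does two jobs: it averages the coefficients of the limiting generator, and it
transfers the limit law from Lebesgue measure to the cusps.

\section{Diffusion Limit}

We prove Theorem~\ref{thm-rep} and then deduce the other two statements.
Besides the averaging argument of \cite{MS}, we use perturbed test functions
in the manner of \cite{PSV}. We apply the Laplacian to them, rather than the
generator of the flow. This is an analytic version of the comparison between
geodesics and Brownian paths in \cite{ELJ}, and is related to Makarov's use of
Hardy's identity~\cite{Mak}. Counting cusps by means of horocycles is an idea
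found in \cite{Mar,AC}.

We need three classical facts. Let $\cX=\Gamma\backslash\PSL$, with invariant
probability measure $m$. For $z=x+iy$ put
$M_z=P_x\operatorname{diag}(y^{1/2},y^{-1/2})$, so that $M_zP_t=M_{z+ty}$.
Functions on $S$ are also regarded as functions on $\cX$.
\begin{enumerate}
\item[(F1)] The horocycle flow $\Gamma M\mapsto\Gamma MP_t$ is ergodic for $m$
\cite[Chapter~11]{EW}.
\item[(F2)] If $\Phi$ is bounded and continuous on $\cX$, then
$\int_0^1\Phi(M_{x+iy})\,dx\to m(\Phi)$ as $y\to0$ \cite{Sarnak}.
\item[(F3)] The lower left entry of an element of
$\sigma_\fa^{-1}\Gamma\sigma_{\fa'}$ is zero or has modulus at least one.
This follows from Shimizu's lemma; see \cite[Chapter~2]{Iwaniec}.
\end{enumerate}
By (F3), the horoballs $\gamma\sigma_\fa\{\im\zeta>1\}$ based at distinct
points are disjoint, and
\begin{equation}\label{eq:space}
|r-r'|\ge \frac1{c(r)c(r')}\qquad\text{for distinct real } r,r'\in\Gamma\fb .
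\end{equation}
Define the height by $h(\gamma\sigma_\fa\zeta)=\im\zeta$ on these horoballs
and $h=1$ elsewhere. The sets $\{h\le Q\}$ are compact in $S$, and (F2) gives
\begin{equation}\label{eq:tight}
\lim_{Q\to\infty}\ \limsup_{y\to0}\
\operatorname{Leb}\{x\in[0,1]:h(x+iy)\ge Q\}=0 .
\end{equation}

\begin{prop}\label{prop-avg}
Let $y=y(\eps)\to0$ as $\eps\to0$. Let $F_\eps:\R\to\R$ be uniformly bounded
measurable functions, supported in a fixed bounded interval, such that
\begin{equation}\label{eq:slow}
\int|F_\eps(x+ty)-F_\eps(x)|\,dx\to0\qquad\text{for every }t\in\R .
\end{equation}
Then $\int F_\eps(x)\bigl(\Phi(M_{x+iy})-m(\Phi)\bigr)\,dx\to0$ for every
bounded continuous $\Phi$ on $\cX$.
\end{prop}

\begin{proof}
We may suppose that $m(\Phi)=0$. Fix a block length $H$ and put
$\Phi_H(M)=H^{-1}\int_0^H\Phi(MP_t)\,dt$. Substitute $x+ty$ for $x$, average
over $t$, and freeze $F_\eps$ using \eqref{eq:slow}. This gives
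\begin{align*}
\int F_\eps(x)\Phi(M_{x+iy})\,dx
&=\frac1H\int_0^H\!\!\int F_\eps(x+ty)\,\Phi(M_{x+iy}P_t)\,dx\,dt\\
&=\int F_\eps(x)\Phi_H(M_{x+iy})\,dx+o(1).
\end{align*}
By periodicity, the last integral has modulus at most
$C\int_0^1|\Phi_H(M_{x+iy})|\,dx$, with $C$ independent of $H$ and $\eps$.
This tends to $Cm(|\Phi_H|)$ by (F2). Finally $m(|\Phi_H|)\to0$ as
$H\to\infty$, by (F1) and the ergodic theorem.
\end{proof}

Next we interpolate $\rho_\eps$ by a function on $\HH$, which will be the slow
variable.

\begin{prop}\label{prop-K}
For small $\eps$ there are maps $K_\eps:\HH\to G$, and there is a smooth
$\Gamma$-invariant map $\beta:\HH\to\R^{n\times n}$, with the following
properties.
\begin{enumerate}
\item[(a)] $K_\eps(z)$ is smooth in $(\eps,z)$, $K_0=1$, and
$K_\eps(\gamma z)=\rho_\eps(\gamma)K_\eps(z)$.
\item[(b)] The $\Gamma$-invariant form $\alpha=K_\eps^{-1}dK_\eps$ equals
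$\eps\alpha'+\eps^2\alpha''+O(\eps^3)$ in $C^1$ on compact subsets of $S$, and
$\alpha'=\omega-d\beta$.
\item[(c)] On each horoball $\gamma\sigma_\fa\{\im\zeta\ge2\}$ we have
$K_\eps=g\exp(\eps^2(\re\zeta)N_\fa^\eps)$, where $g\in G$ is independent of
$\zeta$ and $N_\fa^\eps=N_\fa+O(\eps)$ is independent of $\gamma$. In
particular $\alpha'=0$ and $\alpha''=N_\fa\,d\re\zeta$ there. Also $\beta$ and
its derivatives in $\zeta$ are $O(e^{-2\pi\im\zeta})$ there.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega(z)=\int_{i\infty}^z\omega$. Then
$\Omega(\gamma z)=\dot\rho(\gamma)+\Omega(z)$, and
$\Omega(\sigma_\fa\zeta)-\Omega(\fa)$ and its derivatives are
$O(e^{-2\pi\im\zeta})$. Choose $\vartheta\in C_c^\infty(\HH)$ with
$\sum_\gamma\vartheta(\gamma^{-1}z)=1$ on $\{h\le2\}$. Define
\begin{align*}
K^{(1)}(z)&=\sum_{\gamma\in\Gamma}\vartheta(\gamma^{-1}z)\rho_\eps(\gamma),\\
K^{(2)}(\gamma\sigma_\fa\zeta)&=\rho_\eps(\gamma)
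\exp\bigl((\re\zeta)\log\rho_\eps(p_\fa)\bigr)e^{\eps\Omega(\fa)},
\qquad \im\zeta>1 .
\end{align*}
The second expression is well defined, since it is unchanged when
$(\gamma,\zeta)$ is replaced by $(\gamma p_\fa,\zeta-1)$. Let $\chi$ be a
smooth function of $h$ that equals $0$ for $h\le3/2$ and $1$ for $h\ge2$, and
set $K_\eps=(1-\chi)K^{(1)}+\chi K^{(2)}$. Then (a) holds. The set $\{h\le2\}$
is covered by the translates of a compact set on which $K_\eps=1+O(\eps)$, so
$K_\eps$ is invertible everywhere when $\eps$ is small.

Let $\dot K=\partial_\eps K_\eps|_{\eps=0}$. Taylor's formula gives the
expansion in (b), with $\alpha'=d\dot K$. We have
$\dot K(\gamma z)=\dot\rho(\gamma)+\dot K(z)$, and
$\dot K(\sigma_\fa\zeta)=\Omega(\fa)$ for $\im\zeta\ge2$. The remaining claims
follow with $\beta=\Omega-\dot K$ and
$N_\fa^\eps=\eps^{-2}e^{-\eps\Omega(\fa)}(\log\rho_\eps(p_\fa))
e^{\eps\Omega(\fa)}$.
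\end{proof}

Let $C_0(G)$ be the space of continuous real functions that tend to zero off
compact subsets of $G$. For $v\in C_0(G)$,
\begin{equation}\label{eq:uc}
\sup_{g\in G}|v(gg')-v(g)|\to0\qquad\text{as }g'\to1 .
\end{equation}
For $a\in\R^{n\times n}$ and $u$ bounded and smooth on $G$, define
\[
D_au(g)=\frac{d}{dt}u(ge^{ta})\Big|_{t=0},\qquad
\Lambda_au(g)=\frac1\pi\int_0^\infty
\frac{u(ge^{ta})+u(ge^{-ta})-2u(g)}{t^2}\,dt .
\]
If $u\in C_c^\infty(G)$ and $a$ stays bounded, the integrand is
$O(\min\{1,t^{-2}\})$ uniformly in $g$. By dominated convergence and
\eqref{eq:uc}, $\Lambda_au$ then lies in $C_0(G)$ and depends continuously on
$a$ in the supremum norm. Write $D_j=D_{E_j}$ and
\[
\cL=\frac1V\sum_{j,k}(\omega_j,\omega_k)D_jD_k+\frac1V\sum_\fa\Lambda_{N_\fa}.
\]
Equation \eqref{eq:sde} has a unique solution, which is a L\'evy process in
$G$ whose generator agrees with $\cL$ on $C_c^\infty(G)$ \cite{Hunt,AK}. So
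the law $\nu_s$ of $Y(s)$ satisfies
\begin{equation}\label{eq:fwd}
\nu_s(u)=u(1)+\int_0^s\nu_t(\cL u)\,dt,\qquad u\in C_c^\infty(G).
\end{equation}
The next statement is known (see Hirsch~\cite{Hirsch}); we include the short
proof.

\begin{prop}\label{prop-uniq}
Let $\lambda>0$. If a finite signed measure $\eta$ on $G$ satisfies
$\eta(\lambda u-\cL u)=0$ for all $u\in C_c^\infty(G)$, then $\eta=0$.
\end{prop}

\begin{proof}
Take $\varphi\in C_c^\infty(G)$, and put $u_g(g')=\varphi(gg'^{-1})$ and
$\psi(g)=\eta(u_g)$. Then $\psi$ is smooth, lies in $C_0(G)$, and satisfies
$\psi(ge^{-ta})=\int u_g(g'e^{ta})\,d\eta(g')$. The matrix
$(\omega_j,\omega_k)$ is positive semidefinite, so $\cL$ is a sum of positive
multiples of operators $D_a^2$ and $\Lambda_a$. These are even in $a$, and
hence $\cL\psi(g)=\eta(\cL u_g)=\lambda\psi(g)$. But $\cL\psi\le0$ at a global
maximum and $\cL\psi\ge0$ at a global minimum. Therefore $\psi=0$. Since
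$\varphi$ is arbitrary, $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rep}]
Fix a probability density $w\in C_c^\infty(\R)$. For $s>0$ let
$y_s=e^{-s/\eps^2}$, so that $y_1=X^{-2}$. Define probability measures on $G$
by
\[
\mu_s^\eps(v)=\int w(x)\,v(K_\eps(x+iy_s))\,dx .
\]
Let $v\in C_0(G)$ or $v\equiv1$, and fix $Q$ and $t$. If $z=x+iy$ has
$h(z)\le Q$, then some element of $\Gamma$ moves both $z$ and $z+ty$ into a
fixed compact set. Hence $K_\eps(z+ty)=K_\eps(z)(1+O(\eps))$ by
Proposition~\ref{prop-K}(a). By \eqref{eq:uc} and \eqref{eq:tight}, the
functions $F_\eps(x)=w(x)v(K_\eps(x+iy_s))$ satisfy \eqref{eq:slow} with
$y=y_s$. Proposition~\ref{prop-avg} now gives, for each $s>0$ and each bounded
continuous $\Phi$ on $\cX$,
\begin{equation}\label{eq:avg}
\int w(x)\,v(K_\eps(x+iy_s))\,\Phi(M_{x+iy_s})\,dx
=m(\Phi)\,\mu_s^\eps(v)+o(1).
\end{equation}

\medskip\noindent{\em Step 1: convergence on the horocycle.}
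Let $\Delta=y^2(\partial_x^2+\partial_y^2)$ and fix $u\in C_c^\infty(G)$. In
Step~3 we construct uniformly bounded $C^2$ functions $U_\eps$ on $\HH$ such
that
\begin{align}
&|U_\eps-u\circ K_\eps|+|dU_\eps|=O(\eps)
&&\text{on $\{h\le Q\}$, for each $Q$,}\label{eq:U1}\\
&\eps^{-2}\Delta U_\eps=\sum_p\Phi_p\cdot(v_p\circ K_\eps)+o(1)
&&\text{uniformly on $\HH$.}\label{eq:U2}
\end{align}
Here forms are measured in the hyperbolic metric. The sum is finite, the
functions $\Phi_p\in C_c(S)$ and $v_p\in C_0(G)$ do not depend on $\eps$, and
\begin{equation}\label{eq:U3}
\sum_p m(\Phi_p)\,v_p=\cL u .
\end{equation}

Granting this, put $\bar U(y)=\int w(x)U_\eps(x+iy)\,dx$. Integration by parts
in $x$ and Taylor's formula in $y$ give
\begin{align*}
\bar U''(y)&=y^{-2}\int w\,\Delta U_\eps\,dx-\int w''\,U_\eps\,dx,\\
\bar U(y_s)&=\bar U(1)-(1-y_s)\bar U'(1)+\int_{y_s}^1(y-y_s)\bar U''(y)\,dy .
\end{align*}
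By \eqref{eq:U1}, $U_\eps$ tends to the constant $u(1)$ in $C^1$ on compact
subsets of $\HH$. Hence $\bar U(1)\to u(1)$ and $\bar U'(1)\to0$. Since
$\int w''=0$, the term with $w''$ contributes $o(1)$ by bounded convergence.
Also $\bar U(y_s)=\mu^\eps_s(u)+o(1)$ by \eqref{eq:U1} and \eqref{eq:tight}.
Substituting $y=y_t$ in the remaining term, we find
\[
\mu^\eps_s(u)=u(1)+\int_0^s\bigl(1-e^{-(s-t)/\eps^2}\bigr)
\int w(x)\,\eps^{-2}\Delta U_\eps(x+iy_t)\,dx\,dt+o(1).
\]
The inner integral is uniformly bounded. By \eqref{eq:U2}, \eqref{eq:avg} and
\eqref{eq:U3}, it equals $\mu_t^\eps(\cL u)+o(1)$ for each $t>0$. Thus, for
each $s>0$,
\begin{equation}\label{eq:approx}
\mu^\eps_s(u)=u(1)+\int_0^s\mu^\eps_t(\cL u)\,dt+o(1).
\end{equation}

The error in \eqref{eq:approx} is $O(1+s)$ uniformly in $\eps$, because the
other terms are. So for $\lambda>0$ the measures
$R^\eps=\int_0^\infty e^{-\lambda s}\mu_s^\eps\,ds$ satisfy
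$R^\eps(\lambda u-\cL u)\to u(1)$. Since $\lambda u-\cL u\in C_0(G)$, every
weak$^*$ limit point $R$ in $C_0(G)^*$ satisfies $R(\lambda u-\cL u)=u(1)$.
By \eqref{eq:fwd}, so does $\int_0^\infty e^{-\lambda s}\nu_s\,ds$, and
Proposition~\ref{prop-uniq} shows that the two measures coincide. Hence
\[
\int_0^\infty e^{-\lambda s}\bigl(\mu_s^\eps(v)-\nu_s(v)\bigr)\,ds\to0
\qquad\text{for all }\lambda>0,\ v\in C_0(G).
\]
The functions $e^{-\lambda s}$ span a dense subspace of $L^1(0,\infty)$, so we
may replace them by $1_{[0,1]}$. Taking $v=\cL u$ and comparing
\eqref{eq:approx} with \eqref{eq:fwd}, we obtain $\mu_1^\eps(u)\to\nu_1(u)$.
By density,
\begin{equation}\label{eq:horo}
\mu_1^\eps(v)\to\nu_1(v)\qquad\text{for all }v\in C_0(G).
\end{equation}

\medskip\noindent{\em Step 2: from the horocycle to the cusps.}
Let $\mathcal V\subset\R^2/\pm1$ be the set of first columns of the matrices in
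$\Gamma\sigma_\fb$. Choose $\kappa\in C_c(0,\infty)$, and
$\kappa_0\in C_c(-1,1)$ with $\int\kappa_0=1$. Put
\[
\phi(\xi_1,\xi_2)=\kappa(\xi_2^2)\,\kappa_0(\xi_1/\xi_2),\qquad
\Phi(M)=\sum_{\xi\in\mathcal V}\phi(M^{-1}\xi),
\]
with $\phi=0$ when $\xi_2=0$. By (F3), distinct elements of $M^{-1}\mathcal V$
have determinant at least one in modulus. So the number of them in a given
compact set is bounded uniformly in $M$, and $\Phi$ is a bounded continuous
function on $\cX$. Unfolding shows that $m(\Phi)$ is a fixed multiple of
$\int_{\R^2/\pm1}\phi$, for any compactly supported even $\phi$
(see~\cite{Veech}). A radial function $\phi(\xi)=\phi_0(|\xi|^{-2})$ gives
$m(\Phi)=V^{-1}\int_0^\infty\phi_0(t)t^{-2}\,dt$, so the multiple is
$2/(\pi V)$. For our choice of $\phi$, therefore,
\[
m(\Phi)=\frac1{\pi V}\int\kappa,\qquad
\Phi(M_{x+iy})=\sum_{r\in\Gamma\fb\cap\R}\kappa\bigl(c(r)^2y\bigr)\,
\kappa_0\Bigl(\frac{r-x}{y}\Bigr).
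\]

Take $y=X^{-2}$. If the term indexed by $r$ is nonzero at $z=x+iy$, then in
the notation of \eqref{eq:gr} the point
\[
(\gamma_r\sigma_\fb)^{-1}z=-\frac dc-\frac1{c^2(z-r)}
\]
lies in a fixed compact subset of $\HH$. Hence
$K_\eps(z)=\rho_\eps(\gamma_r)(1+O(\eps))$, and also $w(x)=w(r)+O(y)$. By
\eqref{eq:space}, only $O(1/y)$ terms meet the support of $w$. Now
\eqref{eq:avg} with $s=1$, together with \eqref{eq:uc} and \eqref{eq:horo},
yields
\[
y\sum_r w(r)\,\kappa\bigl(c(r)^2y\bigr)\,v(\rho_\eps(\gamma_r))
\to\frac{\nu_1(v)}{\pi V}\int\kappa
\]
for $v\in C_0(G)$ and for $v\equiv1$.

Suppose that $v\ge0$. Since $w$ and $\kappa$ are arbitrary, the measures
$y\sum_rv(\rho_\eps(\gamma_r))\,\delta_{(r,c(r)^2y)}$ converge vaguely on
$\R\times(0,\infty)$ to $\nu_1(v)/(\pi V)$ times Lebesgue measure. By
\eqref{eq:space}, they give mass $O(t+y)$ to $[x_0,x_1)\times(0,t]$. It follows
that
\begin{equation}\label{eq:count}
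X^{-2}\sum_{r\in\cR(X)}v(\rho_\eps(\gamma_r))\to\frac{x_1-x_0}{\pi V}\,\nu_1(v).
\end{equation}
Dividing by the case $v\equiv1$, we see that the law of $\rho_\eps(\gamma_r)$
converges vaguely to $\nu_1$. As $\nu_1$ is a probability measure, this proves
convergence in law.

\medskip\noindent{\em Step 3: the test function.}
We must still construct $U_\eps$. For scalar forms
$\theta=\theta_x\,dx+\theta_y\,dy$ and $\tilde\theta$, write
$\theta\cdot\tilde\theta=y^2(\theta_x\tilde\theta_x+\theta_y\tilde\theta_y)$
and $\dv\theta=y^2(\partial_x\theta_x+\partial_y\theta_y)$. Subscripts $j,k$
denote coordinates in the basis $(E_j)$. In the formulas below, functions on
$G$ are evaluated at $K_\eps$. For $v\in C_c^\infty(G)$ the chain rule gives
\begin{equation}\label{eq:chain}
\begin{aligned}
d(v\circ K_\eps)&=\sum_j(D_jv)\,\alpha_j,\\
\Delta(v\circ K_\eps)&=\sum_j(\dv\alpha_j)D_jv
+\sum_{j,k}(\alpha_j\cdot\alpha_k)D_jD_kv .
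\end{aligned}
\end{equation}
We take $U_\eps=U^{(0)}+\eps U^{(1)}$. The function $U^{(0)}$ is
$u\circ K_\eps$, modified so as to be harmonic high in the cusps. The corrector
$U^{(1)}$ removes the term of order $\eps$ from the Laplacian.

Choose a smooth function $\tau\ge0$ with $\tau(h)=0$ for $h\le3$ and
$\tau'(h)=1$ for $h\ge4$. Set $U^{(0)}=u\circ K_\eps$ where $h\le3$. On the
horoballs $\gamma\sigma_\fa\{\im\zeta\ge2\}$ set
\[
U^{(0)}(z)=\frac1\pi\int_\R
u\bigl(K_\eps(z)\exp(\eps^2\tau(h)\,tN_\fa^\eps)\bigr)\frac{dt}{1+t^2}.
\]
The two definitions agree on the overlap, and $|U^{(0)}|\le|u|_\infty$. Where
$h<3$, \eqref{eq:chain} and Proposition~\ref{prop-K}(b) give
\begin{equation}\label{eq:thick}
\Delta U^{(0)}=\sum_j(\eps\dv\alpha_j'+\eps^2\dv\alpha_j'')D_ju
+\eps^2\sum_{j,k}(\alpha_j'\cdot\alpha_k')D_jD_ku+O(\eps^3).
\end{equation}
The coefficients here vanish for $h\ge2$, by Proposition~\ref{prop-K}(c).

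Now fix one of the horoballs, with $g$ as in Proposition~\ref{prop-K}(c). Each
derivative of the function $\xi_1\mapsto u(g\exp(\xi_1N_\fa^\eps))$ is bounded
uniformly in $g$ and $\eps$. Let $\hat u(\xi_1,\xi_2)$ be its Poisson extension
to $\xi_2\ge0$. Then $\hat u$ is harmonic, and is $C^2$ up to the boundary with
uniformly bounded derivatives of order at most two. Moreover
\[
\partial_2\hat u(\xi_1,0)=(\Lambda_{N_\fa^\eps}u)(g\exp(\xi_1N_\fa^\eps)),
\qquad
U^{(0)}=\hat u\bigl(\eps^2\re\zeta,\eps^2\tau(h)\bigr).
\]
Since $\Delta$ is invariant and $\partial_2^2\hat u=-\partial_1^2\hat u$,
\[
\Delta U^{(0)}=\eps^2h^2\tau''(h)\,\partial_2\hat u
+\eps^4h^2\bigl(1-\tau'(h)^2\bigr)\partial_1^2\hat u .
\]
This vanishes for $h\ge4$. Let $\Psi_\fa\in C_c(S)$ equal $h^2\tau''(h)$ in the
cusp $\fa$ and zero elsewhere. As $N_\fa^\eps\to N_\fa$, we obtain
\begin{equation}\label{eq:thin}
\Delta U^{(0)}=\eps^2\sum_\fa\Psi_\fa\,\Lambda_{N_\fa}u+o(\eps^2)
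\qquad\text{uniformly on }\{h\ge2\}.
\end{equation}

Define $U^{(1)}=\sum_k\beta_k\,(D_ku)\circ K_\eps$. The product rule and
\eqref{eq:chain} give
\begin{equation}\label{eq:corr}
\Delta U^{(1)}=\sum_k(\Delta\beta_k)D_ku
+\eps\sum_{j,k}(2\alpha_j'\cdot d\beta_k+\beta_k\dv\alpha_j')D_jD_ku+O(\eps^2).
\end{equation}
This is uniform on $\HH$: for $h\ge2$ we have $|\alpha|=O(\eps^2h)$ and
$\dv\alpha=0$, while $\beta$ and $d\beta$ decay exponentially in $h$.

The function $U_\eps=U^{(0)}+\eps U^{(1)}$ is uniformly bounded. It satisfies
\eqref{eq:U1}, by \eqref{eq:chain} and the bounds on $\hat u$. Since $\omega$
is harmonic, $\dv\alpha'+\Delta\beta=\dv\omega=0$, so the terms of order $\eps$
in $\Delta U_\eps$ cancel. Combining \eqref{eq:thick}--\eqref{eq:corr},
\[
\eps^{-2}\Delta U_\eps=\sum_j(\dv\alpha_j'')D_ju+\sum_{j,k}\Psi_{jk}D_jD_ku
+\sum_\fa\Psi_\fa\Lambda_{N_\fa}u+o(1),
\]
where $\Psi_{jk}=\alpha_j'\cdot\alpha_k'+2\alpha_j'\cdot d\beta_k
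+\beta_k\dv\alpha_j'$. All the coefficients lie in $C_c(S)$, which proves
\eqref{eq:U2}.

Finally we compute their means. The form $d\re\zeta$ has no flux through the
closed horocycles $\{h=2\}$, so $m(\dv\alpha_j'')=0$. Next,
$m(\Psi_\fa)=V^{-1}\int\tau''(h)\,dh=1/V$. Integrating by parts, we have
$m(\beta_k\dv\alpha_j')=-m(\alpha_j'\cdot d\beta_k)$ and
$m(d\beta_j\cdot\omega_k)=0$. Therefore
\[
m(\Psi_{jk})=m\bigl(\alpha_j'\cdot(\alpha_k'+d\beta_k)\bigr)
=m\bigl((\omega_j-d\beta_j)\cdot\omega_k\bigr)=(\omega_j,\omega_k)/V .
\]
This is \eqref{eq:U3}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-manin}]
We regard complex matrices as real matrices of twice the size, so that the
covariance formula in \eqref{eq:noise} extends complex bilinearly. Let
$A=\sum_jf_jE_{j-1,j}$, and let $J_\eps$ be the holomorphic solution of
\[
dJ_\eps=\eps J_\eps A\,dz,\qquad J_\eps(i\infty)=1 .
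\]
It is upper triangular and unipotent, with $(j,k)$ entry
$\eps^{k-j}I(f_{j+1},\dots,f_k;z)$. Since $A\,dz$ is invariant, the relation
$J_\eps(\gamma z)=\rho_\eps(\gamma)J_\eps(z)$ defines a homomorphism
$\rho_\eps$, which is polynomial in $\eps$ and trivial at $\eps=0$. Letting
$z\to\fa$ along a geodesic shows that $\rho_\eps(p_\fa)=1$. So
Assumptions~\ref{ass} hold with $N_\fa=0$ and $\omega=A\,dz$.

We have $(f_j\,dz,f_k\,dz)=0$ and
$(f_j\,dz,\overline{f_k\,dz})=2\langle f_j,f_k\rangle$. Comparing
\eqref{eq:noise} with \eqref{eq:B}, we may take
$L=2V^{-1/2}\sum_jB_jE_{j-1,j}$. The brackets $[B_j,B_k]$ vanish, so
\eqref{eq:sde} is the It\^o equation $dY=Y\,dL$, and the $(0,l)$ entry of
$Y(1)$ is $(4/V)^{l/2}Z$.

Now $J_\eps(r)=\rho_\eps(\gamma_r)J_\eps(\fb)$ and $J_\eps(\fb)\to1$. Hence
Theorem~\ref{thm-rep} gives
\[
(2\log X)^{-l/2}I(f_1,\dots,f_l;r)\to_w(4/V)^{l/2}Z .
\]
By \eqref{eq:count} with $v\equiv1$, the ratio $\log c(r)/\log X$ tends to one
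in probability, so $\log X$ may be replaced by $\log c(r)$. (Cusps with
$c(r)=1$ are finite in number and can be ignored.) For several words, apply the
same argument to the direct sum of the representations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-eis}]
Put $e_j=1$ if $f_j$ is cuspidal and $e_j=2$ otherwise. Repeat the previous
construction with $\sum_j\eps^{e_j}f_jE_{j-1,j}$ in place of $\eps A$, and with
$J_\eps(z_0)=1$. Then $\rho_\eps(\gamma)=J_\eps(\gamma z_0)$, and the $(0,l)$
entry of $\rho_\eps(\gamma_r)$ is $\eps^{l+l'}I_r$. The entries of
$\rho_\eps(p_\fa)-1$ that involve only cusp forms vanish as before, since a
change of base point conjugates the representation. Any other entry of length
at least two is $O(\eps^3)$. So Assumptions~\ref{ass} hold with
\[
\omega=\sum_{e_j=1}f_jE_{j-1,j}\,dz,\qquad
N_\fa=\sum_{e_j=2}f_j^\fa E_{j-1,j},
\]
and the result follows from Theorem~\ref{thm-rep}.
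\end{proof}

\section{Conclusions}

Viewing Manin's iterated integrals as slow variables reduces their limit law to
the identification of a generator. Compactly supported test functions suffice
for this, so the indeterminate moment problem for $l\ge3$ never arises. For
the same reason the method handles Eisenstein series, where already for $l=1$
the limit has no mean. The dynamical input consists of the two qualitative
facts (F1) and (F2).

The results have three limitations. They average over the denominator. They
give no rate of convergence, for which one would want an effective form of
Proposition~\ref{prop-avg}. They are also confined to weight two: the periods
of higher weight forms are cocycles with nontrivial coefficients, so Manin's
iterated Mellin transforms in higher weight are not covered by
Theorem~\ref{thm-rep}.

\end{document}
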